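\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\PP}{\mathbb P_\eta}
\newcommand{\JJ}{\mathbb J}
\newcommand{\II}{\mathbb I}
\newcommand{\LL}{\mathbf\Lambda}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\toL}{\xrightarrow{L}}

\title[Large deviations on a strip without ellipticity]{Large deviations for random walks in an arbitrary ergodic environment on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
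We show that the position of a random walk in a random environment on the strip $\Z\times\{1,\dots,d\}$ satisfies a quenched large deviation principle in every stationary ergodic environment. No ellipticity, irreducibility or moment condition is needed. The averaged principle holds, again with no such condition, in every i.i.d.\ or ergodic Gibbsian environment. For hitting times, the quenched principle holds whenever the walk is irreducible and can fail otherwise. We prove variational formulas for the averaged rate function in two settings: one has no uniform ellipticity, and the other strictly contains the setting of Peterson. Finally, contrary to a conjecture of Peterson, the averaged rate function need not be convex, even for a uniformly elliptic i.i.d.\ environment of width two.
\end{abstract}

\maketitle

\section{Introduction}

Let $[d]=\{1,\dots,d\}$ and let $V=\Z\times[d]$ be the strip of width $d$. The vertex $(k,i)$ has \emph{level} $k$ and \emph{height} $i$. An \emph{environment} is a sequence $\w=(\w_k)_{k\in\Z}$, where $\w_k=(q_k,r_k,p_k)$ is a triple of non-negative $d\times d$ matrices whose sum is stochastic. It determines a transition matrix $Q=Q_\w$ on $V$, whose only possible non-zero entries are
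\[
Q((k,i),(m,j))=\begin{cases} q_k(i,j)& m=k-1,\\ r_k(i,j)& m=k,\\ p_k(i,j)& m=k+1.\end{cases}
\]
The environments form a compact metrizable space $\Omega$, on which the shift $(\theta\w)_k=\w_{k+1}$ acts. Let $\eta$ be a probability measure on $\Omega$.

The random walk in random environment (RWRE) is the Markov chain with transition matrix $Q$. Its law is the \emph{quenched} law. We denote it by $P^u_\w$ if the chain starts at the vertex $u$, and by $P_\w^\pi$ if it starts in level $0$ at a height with distribution $\pi$. The \emph{averaged} law is $\PP^\pi=E_\eta[P_\w^\pi(\cdot)]$. Let $X_n$ be the level of the walk at time $n$, and let $T_k=\inf\{n\ge0:X_n=k\}$. We are interested in large deviation principles (LDPs) for $X_n/n$ and $T_n/n$.

The model is due to Bolthausen and Goldsheid \cite{BG}. For nearest-neighbor walks on $\Z$, large deviations were studied by Greven and den Hollander \cite{GdH} and by Comets, Gantert and Zeitouni \cite{CGZ}; see also \cite{DGZ}. In \cite{CGZ} the averaged rate function is expressed through quenched rate functions and relative entropy. In higher dimensions, Varadhan \cite{V} treated uniformly elliptic environments, and Rassoul-Agha \cite{RA} extended the averaged result to a class of mixing environments. The quenched results of Rosenbluth \cite{Ro}, Yilmaz \cite{Y} and Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY} avoid uniform ellipticity. They require instead a deterministic set of allowed steps and moment bounds on the logarithms of their probabilities. For walks on percolation clusters see \cite{BMO}.

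The work closest to ours is that of Peterson \cite{P}, who carried the results of \cite{CGZ} over to the strip. He assumes throughout that for some $\kappa>0$, almost surely,
\begin{equation}\label{eq:UE}
\text{all entries of }\ q_0\mathbf 1,\ \ p_0\mathbf 1,\ \ (I-r_0)^{-1}q_0,\ \ (I-r_0)^{-1}p_0\ \text{ are at least }\kappa .
\end{equation}
His averaged results need three more hypotheses: a process level LDP whose rate function is the specific relative entropy, local equivalence of $\eta$ to the product of its marginals, and approximability in entropy of stationary laws by ergodic ones. He also conjectures \cite[Remark 6.1]{P} that the averaged rate function of $X_n/n$ is convex, as it is in \cite{CGZ,V}.

Condition \eqref{eq:UE} makes products of certain positive matrices contract, and the proofs in \cite{P} rest on this. In a general environment there is no such contraction. The walk may have infinitely many communicating classes, one-way lanes and dead ends, and the cost of a step may have infinite mean. Our substitute is the observation that the strip always splits into at most $16^d$ sets, within each of which all vertices have the same connections to and from infinity. Inside one such set, paths can be joined at bounded cost at a positive density of places, and this suffices for the quenched LDP.

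\subsection{Main Results}

The following assumption is in force throughout the paper.

\begin{asm}\label{a:erg}
The measure $\eta$ is invariant and ergodic under $\theta$.
\end{asm}

Our first theorem needs nothing else.

\begin{thm}\label{t:q}
For $\eta$-a.e.\ $\w$ and every $\pi$, the sequence $X_n/n$ satisfies an LDP under $P^\pi_\w$. The rate function is the minimum of finitely many convex lower semicontinuous functions.
\end{thm}

\begin{rem}
The rate function is given in \eqref{eq:rate}. It can be random and non-convex. For example, let $d=3$. Let the walk always step right along height $2$ and always step left along height $3$. At $(k,1)$ let it stay put with a random probability $\rho_k\in(0,1)$, and otherwise move to $(k,2)$ or $(k,3)$ with equal probabilities. Starting from $(0,1)$, the rate function on $[-1,1]$ is $(1-|x|)\log(1/\rho_0)$. Non-convexity caused by the order in which classes are visited is known for empirical measures of reducible Markov chains; see Daures \cite{Da}.
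\end{rem}

\begin{asm}\label{a:irr}
The matrix $Q_\w$ is irreducible for $\eta$-a.e.\ $\w$.
\end{asm}

Under this assumption the quenched LDPs take the same form as in \cite{P}. Let $\eta^{\Inv}$ be the image of $\eta$ under the reflection $(k,i)\mapsto(-k,i)$ of the strip, and let
\[
\lc=\lc(\eta)=\inf\Big\{-\frac1t\log Q^t(u,u):u\in V,\ t\ge1\Big\}.
\]
This quantity is a.s.\ constant, and it is finite under Assumption \ref{a:irr}. A \emph{weak} LDP is one whose upper bound is asserted for compact sets only.

\begin{thm}\label{t:irr}
Let Assumption \ref{a:irr} hold. For $\eta$-a.e.\ $\w$, every $\pi$ and every $\la<\lc$, the limit
\[
\Lambda_\eta(\la)=\lim_{n\to\infty}\frac1n\log E^\pi_\w\big[e^{\la T_n};\,T_n<\infty\big]\in[-\infty,\infty)
\]
exists and depends on neither $\w$ nor $\pi$. Under $P^\pi_\w$, the sequence $T_n/n$ satisfies a weak LDP with rate function
\[
J_\eta(t)=\sup_{\la<\lc}\{\la t-\Lambda_\eta(\la)\},
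\]
and $X_n/n$ satisfies an LDP with the convex rate function
\[
I_\eta(x)=\begin{cases}xJ_\eta(1/x)&x>0,\\ \lc&x=0,\\ |x|J_{\eta^\Inv}(1/|x|)&x<0.\end{cases}
\]
\end{thm}

For averaged results the dependence in the environment has to be restricted. We use a decoupling condition of the kind studied by Pfister \cite{Pf}.

\begin{asm}\label{a:dec}
There is a non-decreasing function $\psi(n)=o(n)$ such that
\[
e^{-\psi(n)}E_\eta[F]\,E_\eta[F']\le E_\eta[FF']\le e^{\psi(n)}E_\eta[F]\,E_\eta[F']
\]
whenever $F\ge0$ is a function of $\w_1,\dots,\w_n$ and $F'\ge0$ is a function of the other coordinates.
\end{asm}

This holds with $\psi=0$ for i.i.d.\ environments. It also holds for Gibbs measures of translation invariant, absolutely summable interactions, since the total interaction between $\{1,\dots,n\}$ and its complement is then $o(n)$.

\begin{thm}\label{t:av}
Let Assumption \ref{a:dec} hold. For every non-random $\pi$, the sequence $X_n/n$ satisfies an LDP under $\PP^\pi$.
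\end{thm}

We identify the averaged rate function in two settings. The first asks for ellipticity, with no uniform bound and no moment condition.

\begin{asm}\label{a:ell}
Almost surely, for all $u$ in level $0$ and all $v$ in levels $\pm1$, the walk started at $u$ has positive probability of being at $v$ when it first leaves level $0$.
\end{asm}

Let $H_n(\alpha|\eta)$ be the relative entropy of $\alpha$ with respect to $\eta$ on the coordinates $0,\dots,n-1$, and let $h(\alpha|\eta)=\limsup_n H_n(\alpha|\eta)/n$.

\begin{thm}\label{t:ell}
Let Assumptions \ref{a:dec} and \ref{a:ell} hold. For every $\pi$, the sequence $T_n/n$ satisfies a weak LDP under $\PP^\pi$ with a convex lower semicontinuous rate function $\JJ_\eta$, and $X_n/n$ satisfies an LDP with rate function
\begin{equation}\label{eq:II}
\II_\eta(x)=\begin{cases}x\JJ_\eta(1/x)&x>0,\\ \lc&x=0,\\ |x|\JJ_{\eta^\Inv}(1/|x|)&x<0.\end{cases}
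\end{equation}
Let $t_*=\inf\{t:\JJ_\eta(t)<\infty\}$. Then for $t\ne t_*$,
\begin{equation}\label{eq:var1}
\JJ_\eta(t)=\inf\big\{J_\alpha(t)+h(\alpha|\eta):\ \alpha\text{ stationary and ergodic},\ h(\alpha|\eta)<\infty\big\},
\end{equation}
and $\JJ_\eta(t_*)=\lim_{t\downarrow t_*}\JJ_\eta(t)$.
\end{thm}

The second setting keeps some uniformity but asks much less of the dependence structure. Write $u\toL v$ if $Q^t(u,v)\ge1/L$ for some $0\le t\le L$.

\begin{asm}\label{a:uni}
There is $L<\infty$ such that, almost surely, $u\toL v$ whenever the levels of $u$ and $v$ differ by at most one.
\end{asm}

\begin{asm}\label{a:ldp}
Under $\eta$, the measures $L_n=\frac1n\sum_{k=0}^{n-1}\delta_{\theta^k\w}$ satisfy an LDP in the weak topology with a convex lower semicontinuous rate function $h$.
\end{asm}

Let $\Omega_\eta$ be the support of $\eta$, and let $\mathcal M_\eta$ be the set of stationary laws on $\Omega_\eta$.

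\begin{thm}\label{t:uni}
Let Assumptions \ref{a:uni} and \ref{a:ldp} hold. For $\alpha\in\mathcal M_\eta$ and $\la<\lc(\eta)$ the limit
\[
\Lambda_\alpha(\la)=\lim_{n\to\infty}\frac1nE_\alpha\Big[\log E_\w^{(0,1)}\big[e^{\la T_n};\,T_n<\infty\big]\Big]
\]
exists. For every $\pi$, the sequence $T_n/n$ satisfies a weak LDP under $\PP^\pi$ with the convex rate function
\begin{equation}\label{eq:var2}
\JJ_\eta(t)=\min_{\alpha\in\mathcal M_\eta}\Big\{\sup_{\la<\lc(\eta)}\big(\la t-\Lambda_\alpha(\la)\big)+h(\alpha)\Big\},
\end{equation}
and $X_n/n$ satisfies an LDP with rate function \eqref{eq:II}.
\end{thm}

\begin{rem}
Condition \eqref{eq:UE} implies Assumption \ref{a:uni} by \cite[Lemma 2.2]{P}, and specific relative entropy is convex. Theorem \ref{t:uni} therefore covers every environment in the averaged theorems of \cite{P}. It needs neither local equivalence to a product measure nor approximability in entropy.
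\end{rem}

Our last theorem marks the limits of these results. Its first part disproves Peterson's conjecture.

\begin{thm}\label{t:ex}
\begin{enumerate}
\item There is an i.i.d.\ environment with $d=2$ that satisfies \eqref{eq:UE} and for which $\II_\eta$ is not convex.
\item There is a constant environment in which $T_n/n$ satisfies no weak LDP. Thus Theorems \ref{t:q} and \ref{t:av} do not extend to hitting times.
\item There is an irreducible i.i.d.\ environment in which the averaged rate function of $X_n/n$ is strictly less than $\lc$ at the origin. Thus irreducibility cannot replace Assumption \ref{a:ell} or \ref{a:uni} in Theorems \ref{t:ell} and \ref{t:uni}.
\end{enumerate}
\end{thm}

We do not obtain a formula for the rate function in the full generality of Theorem \ref{t:av}.

Section \ref{s:class} constructs the decomposition of the strip, and Section \ref{s:mgf} bounds moment generating functions within one of its parts. Theorems \ref{t:q} and \ref{t:irr} are proved in Section \ref{s:q}, Theorem \ref{t:av} in Section \ref{s:av}, and Theorems \ref{t:ell} and \ref{t:uni} in Section \ref{s:var}. Section \ref{s:ex} contains the counterexamples. An appendix records the consequences for walks on $\Z$ with bounded jumps.

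\subsection{Notation}

We write $\bar u$ for the level of a vertex $u$, and $A_k$ for the part of a set $A\subset V$ in level $k$. A \emph{path} $\gamma=(u_0,\dots,u_t)$ is a sequence of vertices in which consecutive levels differ by at most one. Its length is $t$, its \emph{weight} is $w(\gamma)=\prod_sQ(u_{s-1},u_s)$, and its \emph{$\la$-weight} is $e^{\la t}w(\gamma)$. We write $u\to v$ if some path from $u$ to $v$, possibly of length $0$, has positive weight. Put
\[
G_\la(u,v)=\sum_{t\ge0}e^{\la t}Q^t(u,v),\qquad \ell(u)=\inf_{t\ge1}\Big(-\frac1t\log Q^t(u,u)\Big)\in[0,\infty].
\]
For sets, $G_\la(A,A')$ is the sum over $u\in A$ and $v\in A'$, and $\ell(A)=\inf_{u\in A}\ell(u)$. Thus $\lc=\ell(V)$. If every path of positive weight from $A$ to $A''$ meets $A'$, then $G_\la(A,A'')\le G_\la(A,A')G_\la(A',A'')$.

\section{Green functions and classes of vertices}\label{s:class}

We begin with three lemmas that hold in every environment.

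\begin{lem}\label{l:window}
Let $A\subset V$ be finite and let $\la<\la'<\infty$. Suppose that for all $u\in A$ and $t\ge1$, the loops of length $t$ at $u$ that stay in $A$ have total weight at most $e^{-\la't}$. Then the paths in $A$ with a given initial vertex have total $\la$-weight at most $D^{|A|}$, where
\[
D=D(\la,\la')=\frac{1+e^\la}{1-e^{\la-\la'}}.
\]
\end{lem}

\begin{proof}
Cut a path at its last visit to its initial vertex $u$. The loops at $u$ have total $\la$-weight at most $(1-e^{\la-\la'})^{-1}$. What remains is either trivial or a step followed by a path in $A\setminus\{u\}$. By induction on $|A|$, these contribute at most $1+e^\la D^{|A|-1}\le(1+e^\la)D^{|A|-1}$.
\end{proof}

\begin{defn}
The \emph{forward set} of $u$ is $\{z:u\to z\}$ and its \emph{backward set} is $\{z:z\to u\}$. Two vertices are in the same \emph{class} if their forward sets differ by finitely many vertices and so do their backward sets.
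\end{defn}

A class may contain infinitely many communicating classes of $Q$. If $Q$ is irreducible, then $V$ is the only class.

\begin{lem}\label{l:classes}
There are at most $16^d$ classes. A path of positive weight whose endpoints are in the same class lies entirely in that class.
\end{lem}

\begin{proof}
Given finitely many vertices, choose $N$ so that their levels lie in $(-N,N)$. A path cannot skip a level. Hence the forward set of each of these vertices is determined, outside the levels $[-N,N]$, by its intersection with $V_{-N}\cup V_N$. The same holds for backward sets, so the vertices fall into at most $2^{4d}$ classes. If $u\to z\to v$, then the forward set of $z$ lies between those of $v$ and $u$, and likewise for backward sets. This gives the second claim.
\end{proof}

\begin{lem}\label{l:two}
Let $C$ be a class, let $\la<\la'\le\ell(C)$ with $\la'$ finite, and let $D=D(\la,\la')$. Suppose that $a<b$, $L\ge1$, $G_\la(C_a,C_a)\le L$ and $G_\la(C_b,C_b)\le L$. Then
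\[
G_\la(u,v)\le L^2D^{3d(b-a+1)}\quad\text{for all }u,v\in C\text{ with levels in }[a,b].
\]
\end{lem}

\begin{proof}
Cut a path from $u$ to $v$ at four times: its first visit to one of the levels $a,b$, its last visit to that level, its first subsequent visit to the other level, and its last visit to the other level. Pieces corresponding to visits that do not occur are taken to be trivial. The first, third and fifth pieces stay in $C$ and in the levels $[a,b]$, so Lemma \ref{l:window} applies to them. The second and fourth pieces each have total $\la$-weight at most $L$, given their initial vertex.
\end{proof}

The shift may permute the classes, so we enlarge the environment. The number of classes is a.s.\ constant. Number the classes in a uniformly random order, and mark each vertex with the number of its class. The marked environment is stationary. Since $\eta$ is ergodic, almost every ergodic component of its law projects to $\eta$, and is carried by markings that number the classes. Fix such a component. Finally, attach to the levels independent uniform variables $U_k\in[0,1]$. The resulting law $\hat\eta$ is ergodic, being the product of an ergodic law and an i.i.d.\ law. We denote its expectation by $\hat E$. A statement about $\w$ that holds $\hat\eta$-a.s.\ also holds $\eta$-a.s.

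From now on a random object is called \emph{stationary} if it is a measurable function of the enlarged environment that commutes with the shift. Each numbered class $C$ is a stationary set, and $\ell(C)$ is a constant. We use two consequences of the ergodic theorem.
\begin{itemize}
\item[(E1)] A stationary subset of $\Z$ is either a.s.\ empty, or a.s.\ has elements within distance $o(n)$ on both sides of every point of $[-n,n]$.
\item[(E2)] If $(Y_k)$ is stationary and integrable, then a.s.\ $\sum_{a\le k<b}Y_k=(b-a)\hat EY_0+o(n)$, uniformly in $-n\le a\le b\le n$. If only $Y_0^+$ is integrable and $\hat EY_0\le y\in\R$, the sum is at most $(b-a)y+o(n)$.
\end{itemize}

Call a class $C$ \emph{right-going} if for all $a<b$ there are $u\in C_a$ and $v\in C_b$ with $u\to v$. Define \emph{left-going} symmetrically, and call $C$ \emph{travelling} if it has at least one of these properties. Each property has probability $0$ or $1$. If $C$ is not right-going, then for some $K$ there are intervals $[a,a+K]$ that no path of positive weight in $C$ crosses from left to right. We call these intervals \emph{barriers}. Their positions satisfy (E1). The same applies in the other direction.

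\begin{lem}\label{l:struct}
Let $C$ be a class.
\begin{enumerate}
\item If $C$ is right-going, then $\hat\eta(u\to v\text{ for all }u\in C_0,\ v\in C_K)\to1$ as $K\to\infty$. If $C$ is left-going, the same holds as $K\to-\infty$.
\item If $C$ is travelling and $Z\subset C$ is a non-empty stationary set, then a.s.\ every $u\in C$ satisfies $u\to z$ for some $z\in Z$.
\item If $\la<\ell(C)$, then a.s.\ $G_\la(u,v)<\infty$ for all $u,v\in C$. Moreover, there is a constant $B$ such that a.s.
\begin{equation}\label{eq:short}
G_\la(u,v)\le e^{B|\bar u-\bar v|+o(n)}
\end{equation}
uniformly over $u,v\in C$ with levels in $[-n,n]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N(a)$ be the least $N\ge0$ such that, outside the levels $[a-N,a+N]$, all vertices of $C_a$ have the same forward set and the same backward set. These variables are finite and stationary. So with probability tending to one, both $N(0)$ and $N(K)$ are less than $\lfloor K/2\rfloor$. Some path of positive weight goes from $C_0$ to $C_K$. Let $z$ be a vertex of this path in level $\lfloor K/2\rfloor$. On the event above, $u\to z\to v$ for all $u\in C_0$ and $v\in C_K$.

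(2) Say $C$ is right-going. Let $A$ be the event that some $u\in C_0$ does not lead to $Z$. By (1), $\hat\eta(A\cap\{Z_K\ne\emptyset\})\to0$. The Ces\`aro limit of these probabilities is $\hat\eta(A)\hat\eta(Z_0\ne\emptyset)$, so $\hat\eta(A)=0$.

(3) Suppose first that $C$ is both right-going and left-going. Applying (1) in both directions with a distant level shows that $v\to u$ for all $u,v\in C$. Choose $s$ with $Q^s(v,u)>0$. Then $Q^t(u,v)Q^s(v,u)\le e^{-\ell(C)(t+s)}$, so $G_\la(u,v)<\infty$.

Otherwise $C$ has barriers in one direction. A path from $u$ to $v$ that crosses an interval lying beyond both endpoints must cross it in both directions. The paths from $u$ to $v$ are therefore confined to a finite set, and Lemma \ref{l:window} gives finiteness.

For large $L$ the stationary set $\{a:G_\la(C_a,C_a)\le L\}$ is thus non-empty. Now \eqref{eq:short} follows from (E1) and Lemma \ref{l:two}.
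\end{proof}

\section{The quenched moment generating function within a class}\label{s:mgf}

The rate function will be built from the following simple strategies for the walk. For $S\subset\Z$ and $a\in S$, we denote by $a'$ the next element of $S$.

\begin{defn}
Let $C$ be a travelling class. A \emph{right route} in $C$ is a stationary choice of a non-empty set $S\subset\Z$ and, for each $a\in S$, of a vertex $z_a\in C_a$ and an integer $t_a\ge1$, such that
\[
\tau=\hat E[t_0;\,0\in S]<\infty,\qquad \chi=\hat E[-\log Q^{t_0}(z_0,z_{0'});\,0\in S]<\infty .
\]
Its \emph{velocity} and \emph{cost} form the pair $(1/\tau,\chi/\tau)$. A \emph{left route} is defined with $Q^{t_0}(z_{0'},z_0)$ instead, and its pair is $(-1/\tau,\chi/\tau)$.
\end{defn}

Since $t_a\ge a'-a$, we have $\tau\ge1$ by (E2). Let $\mathcal R_C$ be the non-random set consisting of the pairs of all routes in $C$, together with the pairs $(0,c)$ with $c>\ell(C)$. Pairs with velocity $0$ are called \emph{rests}. Put
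\[
H_C(\beta)=\sup\{\beta x-c:(x,c)\in\mathcal R_C\}\in[-\infty,|\beta|\,].
\]
The next lemma shows that nothing the walk can do inside $C$ is better than routes and rests.

\begin{lem}\label{l:mgf}
Let $C$ be a travelling class, let $\beta\in\R$ and let $\la<-H_C(\beta)$. Then a.s.
\[
e^{\beta(\bar v-\bar u)}G_\la(u,v)\le e^{o(n)}
\]
uniformly over $u,v\in C$ with levels in $[-n,n]$.
\end{lem}

\begin{proof}
By reflection it suffices to consider $\bar u\le\bar v$. Note that $-H_C(\beta)\le\ell(C)$. If $C$ is not right-going, the barriers force $\bar v-\bar u=o(n)$ whenever $u\to v$, and \eqref{eq:short} applies. So let $C$ be right-going, and fix $\la<\la_1<\la_2<-H_C(\beta)$.

By Lemma \ref{l:struct}, there are $K,L\ge1$ such that a given level $a$ has the following properties with positive probability:
\begin{equation}\label{eq:gate}
u\toL v\ \text{ for all }u\in C_a,\ v\in C_{a+K},\qquad G_{\la_2}(C_a\cup C_{a+K},C_a\cup C_{a+K})\le L .
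\end{equation}
Set
\[
B_1=|\la_1|L+\log L,\qquad B_2=\log\frac{Ld^2}{1-e^{\la-\la_1}},
\]
and choose $\delta\in(0,1)$ with $(B_1+B_2)\delta\le\la_2-\la_1$. Let $S$ be the set of levels $a$ that satisfy \eqref{eq:gate} and have $U_a\le\delta$ and $U_{a+1},\dots,U_{a+K}>\delta$. Then $0<\hat\eta(0\in S)\le\delta$, and $a'>a+K$ for all $a\in S$.

For $a\in S$ define
\[
m_a=\max\{e^{\la_1s}Q^s(z,y):\ s\ge0,\ z\in C_{a+K},\ y\in C_{a'}\}>0 .
\]
Lemma \ref{l:two} gives $G_{\la_2}(z,y)\le e^{B(a'-a)}$ for such $z,y$ and a constant $B$. So the maximum is attained. Let $(s_a,z_a,y_a)$ be the lexicographically first maximizer. Then
\begin{equation}\label{eq:ma}
\log m_a\le B(a'-a)-(\la_2-\la_1)s_a .
\end{equation}
By Kac's formula $\hat E[(a'-a);\,a\in S]=1$, so $\mu=\hat E[\log m_0;\,0\in S]$ is well defined in $[-\infty,\infty)$. We claim that
\begin{equation}\label{eq:mu}
\mu+B_2\delta\le-\beta .
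\end{equation}

To prove this we may assume that $\mu>-\infty$. Then \eqref{eq:ma} shows that $s_0$ is integrable on $\{0\in S\}$, and hence so is $-\log Q^{s_0}(z_0,y_0)=\la_1s_0-\log m_0$. By \eqref{eq:gate} we have $y_a\toL z_{a'}$. So there is a least $t_a\in[s_a,s_a+L]$ with
\[
Q^{t_a}(z_a,z_{a'})\ge Q^{s_a}(z_a,y_a)/L .
\]
The vertices $z_a$ and times $t_a$ form a right route on the set $S+K$, and its parameters satisfy $\mu\le\la_1\tau-\chi+B_1\delta$. The definition of $H_C$ gives $\beta-\chi\le\tau H_C(\beta)\le-\la_2\tau$. Therefore
\[
\mu+\beta\le B_1\delta-(\la_2-\la_1)\tau\le-B_2\delta,
\]
which is \eqref{eq:mu}.

For $a\in S$ we have
\[
G_\la(C_a,C_{a'})\le G_\la(C_a,C_{a+K})\,G_\la(C_{a+K},C_{a'})\le e^{B_2}m_a .
\]
Multiply these bounds and apply (E2) to $Y_a=(B_2+\log m_a)\mathbf 1_{\{a\in S\}}$. By \eqref{eq:mu},
\[
G_\la(C_a,C_b)\le e^{-\beta(b-a)+o(n)}
\]
uniformly over $a<b$ in $S\cap[-n,n]$.

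If $[\bar u,\bar v]$ contains fewer than two points of $S$, then it has length $o(n)$ and \eqref{eq:short} finishes the proof. Otherwise let $a$ and $b$ be the first and last points of $S$ in it. Then
\[
G_\la(u,v)\le G_\la(u,C_a)\,G_\la(C_a,C_b)\,G_\la(C_b,v),
\]
and the outer factors are at most $e^{o(n)}$ by (E1) and \eqref{eq:short}.
\end{proof}

\section{Proof of the quenched LDPs}\label{s:q}

It is enough to start the walk at a fixed vertex $o\in V_0$. For general $\pi$ one takes the minimum of the rate functions over the heights charged by $\pi$.

For a path $\gamma$ of positive weight starting at $o$, call the set of travelling classes that it visits its \emph{type}. Let $\mathfrak S$ be the finite family of types that occur. For $\sigma\in\mathfrak S$, let $V^\sigma$ be the set of vertices lying on paths of type $\sigma$, and put
\[
\mathcal R_\sigma=\{(0,c):c>\ell(V^\sigma)\}\cup\bigcup_{C\in\sigma}\mathcal R_C,\qquad H_\sigma(\beta)=\sup_{(x,c)\in\mathcal R_\sigma}(\beta x-c).
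\]
We will prove Theorem \ref{t:q} with the rate function
\begin{equation}\label{eq:rate}
I(x)=\min_{\sigma\in\mathfrak S}I_\sigma(x),\qquad I_\sigma(x)=\sup_{\beta\in\R}\{\beta x-H_\sigma(\beta)\}.
\end{equation}
By convex duality, the epigraph of $I_\sigma$ is the closed convex hull of $\mathcal R_\sigma+(\{0\}\times[0,\infty))$.

\subsection{Upper bound}

Fix $\sigma\in\mathfrak S$ and rational numbers $\beta$ and $\la<-H_\sigma(\beta)$. By Lemma \ref{l:classes}, a path of length $n$ and type $\sigma$ consists of at most $16^d$ pieces, each within one class, joined by single steps. There are polynomially many choices for the endpoints of the pieces.

Multiply the $\la$-weight of a piece from $u$ to $v$ by $e^{\beta(\bar v-\bar u)}$. The pieces with given endpoints in a travelling class then contribute at most $e^{o(n)}$, by Lemma \ref{l:mgf}. A class that is not travelling has barriers in both directions, so a piece in it stays within $o(n)$ levels of its initial vertex. It also stays in $V^\sigma$, and $\la<\ell(V^\sigma)$. By Lemma \ref{l:window}, such pieces contribute at most $e^{o(n)}$ as well. Therefore
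\[
\limsup_{n\to\infty}\frac1n\log E^o_\w\big[e^{\beta X_n};\ \text{the first $n$ steps have type }\sigma\big]\le H_\sigma(\beta)
\]
for all rational $\beta$. The function $H_\sigma$ is either Lipschitz or identically $-\infty$, so rational $\beta$ suffice in \eqref{eq:rate}. The exponential Chebyshev inequality, summed over $\sigma$, gives
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log P^o_\w(|X_n-nx|\le\delta n)\le-I(x).
\]
Since $|X_n|\le n$, the upper bound follows by compactness.

\subsection{Lower bound}

In each travelling class fix a countable family of routes whose pairs are dense among the pairs of all its routes. We use only these routes, and only rests of rational cost. This does not change the closed convex hulls above. In a convex combination, several rests can be replaced by the cheapest of them. The lower bound, and with it Theorem \ref{t:q}, is therefore a consequence of the next lemma.

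\begin{lem}\label{l:lower}
The following holds almost surely. Let $\sigma\in\mathfrak S$, let $(x_j,c_j)\in\mathcal R_\sigma$, $1\le j\le m$, be pairs as above of which at most one is a rest, and let $s_1,\dots,s_m>0$ have sum $1$. After a suitable reordering of the indices, let $\phi$ be the continuous function on $[0,1]$ with $\phi(0)=0$ that has slopes $x_1,\dots,x_m$ on consecutive intervals of lengths $s_1,\dots,s_m$. Then for every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log P^o_\w\Big(\max_{k\le n}|X_k-n\phi(k/n)|<\delta n\Big)\ge-\sum_js_jc_j .
\]
Under Assumption \ref{a:irr}, every order is suitable.
\end{lem}

\begin{proof}
Only countably many stationary sets appear in the proof, so we may assume that (E1) and Lemma \ref{l:struct}(2) hold for all of them. If $j$ is a route, let $Z^j$ be the set of its vertices $z_a$. If $j$ is the rest, let $Z^j=\{u:\ell(u)<c_j\}$.

Choose a path of type $\sigma$. If there is a rest $j$ with $c_j>\ell(V^\sigma)$, choose the path so that it meets $Z^j$. After reordering, this path contains vertices $y_1\to\dots\to y_m$ such that each $y_j$ either belongs to $Z^j$ or belongs to a travelling class that meets $Z^j$. Under Assumption \ref{a:irr} we may take $y_j=o$ for all $j$, in any order.

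Let $F^j$ be the stationary set of vertices from which some path of positive weight visits $Z^j,\dots,Z^m$ in this order, and let $F^{m+1}=V$. We show that $y_j\in F^j$ by downward induction. The induction hypothesis gives $y_j\in F^{j+1}$, which is enough if $y_j\in Z^j$. Otherwise let $C$ be the class of $y_j$. Lemma \ref{l:struct}(2), applied to $C\cap F^{j+1}$, shows that $C\subset F^{j+1}$. Applied to $C\cap Z^j$, it then shows that $y_j\in F^j$.

Thus there are $u_j\in Z^j$ and $L<\infty$ with $o\toL u_1\toL\cdots\toL u_m$. If $j$ is the rest, fix $t\ge1$ with $Q^t(u_j,u_j)\ge e^{-c_jt}$, and replace $Z^j$ by the set of vertices satisfying this inequality. Put $Z^{m+1}=V$.

A \emph{junction} for a route $j$ is a pair $z\toL z'$ in $Z^j\times Z^{j+1}$. If $j+1$ is the rest, it is instead a triple $z\toL u\toL z'$ in $Z^j\times Z^{j+1}\times Z^{j+2}$. We have just seen that each route has a junction. By (E1), route $j$ has one within $o(n)$ levels of $n\phi(s_1+\dots+s_j)$.

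Now prescribe the position of the walk at a sequence of fixed times, as follows. It goes from $o$ to $u_1$, and later on to $u_2$ if the rest comes first. It follows each route, moving between consecutive vertices in the times $t_a$, until it reaches the chosen junction, through which it passes. At the vertex belonging to the rest $j$, it makes $\lfloor s_jn/t\rfloor$ loops of length $t$ before going on.

By (E2), route $j$ takes time $s_jn+o(n)$ and has probability $e^{-s_jc_jn+o(n)}$. The rest has probability at least $e^{-s_jc_jn}$. The junctions take bounded time and have probability bounded below. Finally, all the times $t_a$ used are uniformly $o(n)$, again by (E2). So the walk stays within $o(n)$ of $n\phi(\cdot/n)$ up to time $n$.
\end{proof}

\subsection{Transferring the LDP from $X_n/n$ to $T_n/n$}

\begin{proof}[Proof of Theorem \ref{t:irr}]
The only class is $V$. So the function \eqref{eq:rate} is convex and depends on neither $\w$ nor $o$; call it $I_\eta$. The rests show that $I_\eta(0)\le\lc$. For $\la<\lc$, \eqref{eq:short} gives
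\[
P_\w^o(|X_n|\le\delta n)\le e^{-\la n+B\delta n+o(n)},
\]
so $I_\eta(0)=\lc$.

Put $J(t)=tI_\eta(1/t)$ for $t\ge1$ and $J(t)=\infty$ for $t<1$. This function is convex and lower semicontinuous. Since $\{T_n=m\}\subset\{X_m=n\}$, the upper bound for $X_m/m$ gives the weak upper bound for $T_n/n$ with rate function $J$.

For the lower bound, let $J(t)<\infty$. Choose a convex combination as in Lemma \ref{l:lower} with $x=\sum s_jx_j>0$ close to $1/t$ and $c=\sum s_jc_j\le I_\eta(1/t)+\e$. Put the right routes last. Then $\phi\le0$ until the right routes begin, and afterwards $\phi$ increases strictly to $x$. So $\phi$ takes each value $x'\in(0,x)$ at a single time $s'$, and $s'\to1$ as $x'\uparrow x$. By the lemma, for every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log P^o_\w\big(|T_{\lfloor x'n\rfloor}-s'n|<\delta n\big)\ge-c .
\]
Every positive integer has the form $\lfloor x'n\rfloor$. Letting $x'\uparrow x$, $x\to1/t$ and $\e\to0$ gives the lower bound at $t$.

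For $\la<\la'<\lc$, \eqref{eq:short} shows that
\[
E^o_\w[e^{\la T_n};\,Mn<T_n<\infty]\le e^{-(\la'-\la)Mn}G_{\la'}(o,V_n)\le e^{-(\la'-\la)Mn+Bn+o(n)} .
\]
Apply Varadhan's lemma on $[1,M]$ and let $M\to\infty$. It follows that $\Lambda_\eta(\la)$ exists and equals $J^*(\la)=\sup_t\{\la t-J(t)\}$.

Convexity of $I_\eta$ gives
\begin{equation}\label{eq:slope}
J(t+r)\le J(t)+r\lc,\qquad r\ge0 .
\end{equation}
If $J\not\equiv\infty$, then $J^*=\infty$ on $(\lc,\infty)$ by \eqref{eq:slope}. Also $J^*$ is left-continuous, being non-decreasing and lower semicontinuous. Hence $J=J^{**}=J_\eta$. If $J\equiv\infty$, then $\Lambda_\eta\equiv-\infty$ and again $J=J_\eta$. The formula for $I_\eta(x)$ with $x<0$ follows by reflection.
\end{proof}

\section{Proof of the averaged LDP}\label{s:av}

In this section we prove Theorem \ref{t:av}. The idea is to lengthen paths by repeating slabs of the strip. We use crossing sequences, a device from the theory of one-tape Turing machines \cite{H}.

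\subsection{Cutting and pasting paths}

A \emph{cut} is a half-integer. The \emph{word} of a path at a cut is the chronological list of its steps across the cut, each recorded by its direction and its two heights. A non-empty word tells on which side of the cut the path starts and on which side it ends.

The \emph{trace} of a path on an interval of levels is the chronological list of its steps with at least one endpoint in the interval. The weight of a trace is the product of $Q$ over those steps that start in the interval, so it depends only on the environment there. Given a partition of $\Z$ into intervals, a path is determined by its initial vertex and its traces, and its weight is the product of their weights.

Suppose that $\gamma$ has the same non-empty word at a cut $e$ as $\gamma'$ has at a cut $e'$. Translate $\gamma'$ by $e-e'$, and alternate the pieces of $\gamma$ to the left of $e$ with the pieces of $\gamma'$ to the right of $e$. The result is a path with the trace of $\gamma$ on the left and the trace of $\gamma'$ on the right. We call this \emph{pasting}.

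\subsection{Proof of Theorem \ref{t:av}}

Again we may start the walk at a fixed $o\in V_0$. Define
\[
\overline I(x)=-\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP^o(|X_n-nx|<\delta n),
\]
and define $\underline I(x)$ in the same way with $\liminf$. Since $|X_n|\le n$, the LDP holds if $\underline I=\overline I$ \cite[Theorem 4.1.11]{DZ}. So fix $x$, $c>\overline I(x)$ and $\delta\in(0,1)$. It is enough to prove that
\begin{equation}\label{eq:goal}
\liminf_{N\to\infty}\frac1N\log\PP^o(|X_N-Nx|<4\delta N)\ge-\frac{c+6\delta}{1-\delta}.
\end{equation}

Set
\[
M=\frac{c+4+\log(3d)}{\delta},\qquad D=\frac{1+e^M}{1-e^{-\delta}} .
\]
Choose $\e\in(0,\delta)$ with $D^{2d\e}\le e^\delta$, and then $k_0$ with $\e\sum_{k=1}^{k_0}(k+1)^{-1}>1$. Let $r_0$ be the number of words of length at most $k_0$. Finally fix $n$, sufficiently large in terms of these constants and $\psi$, such that $\PP^o(|X_n-nx|<\delta n)\ge e^{-cn}$.

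\medskip\noindent\emph{Step 1: decomposing a path.}
Let $\gamma$ be a path of length $n$ from $o$, and let $N_k$ be the number of cuts that it crosses more than $k$ times. Since $\sum_{k\ge1}N_k\le n$, there is a least $k\in[1,k_0]$ with $(k+1)N_k\le\e n$. Call a cut \emph{thin} if it is crossed at least once and at most $k$ times.

Let $e_1$ be the leftmost thin cut, and let $f_1\ge e_1$ be the rightmost cut with the same word. Let $e_2$ be the first thin cut to the right of $f_1$, and continue in the same way. This produces $r\le r_0$ \emph{slabs} of levels $(e_j,f_j)$, some of which may be empty. The cuts $e_j,f_j$ divide the other visited levels into intervals $R_0,\dots,R_r$, with union $R$. No thin cut lies inside any $R_j$, so $|R|\le N_k+r+1$. As $n$ is large,
\begin{equation}\label{eq:R}
(k+1)|R|\le2\e n .
\end{equation}
Both endpoints of $\gamma$ have their levels in $R$, because the words at $e_j$ and $f_j$ agree.

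Let $t_j$ be the number of steps that start in slab $j$, let $t_0=n-\sum_{j\ge1}t_j$, and let $y$ be the final level of $\gamma$. Record $k$, $y$, the range of levels, the cuts $e_j,f_j$, their words and the numbers $t_j$. These data take polynomially many values in $n$. So there is one value, with $|y-nx|<\delta n$, whose set of paths $\Gamma$ has averaged probability at least $e^{-(c+\delta)n}$.

For $j\ge1$ let $\Gamma_j$ be the set of traces on slab $j$ of paths in $\Gamma$. Let $\Gamma_0$ be the set of tuples of their traces on $R_0,\dots,R_r$. Write $Z_j(\w)$ for the total weight of $\Gamma_j$, with $Z_j=1$ for an empty slab, and let $z=\prod_{j\ge1}E_\eta Z_j$. Then $P^o_\w(\Gamma)\le\prod_{j\ge0}Z_j$. By pasting, distinct elements of $\prod_j\Gamma_j$ give distinct paths of length $n$ from $o$. Hence $z\le(3d)^n$.

\medskip\noindent\emph{Step 2: the time spent in $R$.}
For a vertex $u$ with level in $R_j$, let $Q_R^s(u,u)$ be the total weight of the loops of length $s$ at $u$ that stay in the levels $R_j$. Let $\ell_*\in[0,\infty]$ be the infimum of all $l$ for which
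\begin{equation}\label{eq:lstar}
\eta\big(w(\zeta)>0,\ Q_R^s(u,u)\ge e^{-ls}\big)>0
\end{equation}
for some $\zeta\in\Gamma_0$, some $s\ge1$, and some vertex $u$ with level in $R$ that $\zeta$ visits. Put $\la'=\min(\ell_*,M)$ and $\la=\la'-\delta$.

Almost surely, Lemma \ref{l:window} applies with these parameters to the set of vertices in the levels $R_j$ that are visited by some $\zeta\in\Gamma_0$ of positive weight. A trace on $R_j$ consists of at most $k+1$ paths inside $R_j$ and at most $2k$ steps across its boundary. By \eqref{eq:R}, almost surely
\[
e^{\la t_0}Z_0\le BD^{d(k+1)|R|}\le Be^{\delta n},
\]
where $B$ depends only on $d$, $k_0$ and $M$. Assumption \ref{a:dec} gives $E_\eta\prod_{j\ge1}Z_j\le e^{r_0\psi(n)}z$. Since $n$ is large, we conclude that
\begin{equation}\label{eq:z}
z\,e^{-\la't_0}\ge e^{-(c+4\delta)n}.
\end{equation}
If $\ell_*\ge M$, then \eqref{eq:z}, the bound $z\le(3d)^n$ and the choice of $M$ show that $t_0\le\delta n$.

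\medskip\noindent\emph{Step 3: repeating the slabs.}
Fix $\zeta\in\Gamma_0$ and an event of positive probability, depending only on the levels in $R$, on which $w(\zeta)$ is bounded away from $0$. If $\ell_*<M$, use \eqref{eq:lstar} to arrange that on this event also $Q^s_R(u,u)\ge e^{-(\ell_*+\delta)s}$, for a fixed $s$ and a fixed vertex $u$ visited by $\zeta$.

Let $m\ge1$. Replace each slab $j$ by $m$ adjacent copies of itself, moving the intervals $R_i$ apart. Fill each copy with an arbitrary element of $\Gamma_j$, and keep $\zeta$ on the intervals $R_i$. The words match at every boundary, so repeated pasting yields a path with these traces. Translate it so that it starts at $o$. If $\ell_*<M$, also insert, at the first visit to $u$, an arbitrary loop of length $s\lfloor mt_0/s\rfloor$ within the interval $R_i$ containing $\bar u$. Different choices give different paths.

In the rest of the proof $n$ is fixed and $m\to\infty$. The new paths have a common length $mn'+O(1)$, where $n'=n$ if $\ell_*<M$ and $n'=n-t_0$ otherwise. In both cases $n'\ge(1-\delta)n$. They end at level $my'+O(1)$, where $y'$ is the total width of the slabs between $0$ and $y$, taken with the sign of $y$. We have $|y-y'|\le|R|\le\delta n$ and $|y'|\le n'$. Therefore $|y'/n'-x|<3\delta$.

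The new paths visit at most $mr+r+1$ intervals, each of width at most $n+1$. By Assumption \ref{a:dec}, the joint law of the environment on these intervals is at least $e^{-(mr+r+1)\psi(n+1)}$ times the product of their marginal laws. The same assumption shows that the event chosen above has positive probability under this product. Since $r_0\psi(n+1)\le\delta n$, it follows from \eqref{eq:z} that the new paths have total averaged probability at least
\[
e^{-(c+6\delta)nm-O(1)} .
\]
Every large $N$ is within $O(1)$ of one of the lengths obtained, and the level changes by at most one per step. This proves \eqref{eq:goal}. \qed

\section{Proof of the variational formulas}\label{s:var}

In each of the two settings we will define a finite convex function $\LL$ on $(-\infty,\lc)$ and set
\begin{equation}\label{eq:JJ}
\JJ_\eta(t)=\sup_{\la<\lc}\{\la t-\LL(\la)\}.
\end{equation}
We will then verify three bounds:
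\begin{align}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\max_{|m-tn|\le\delta n}\PP^\pi(X_m=n)&\le-\JJ_\eta(t),\label{eq:a}\\
\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log\PP^\pi(|T_n-tn|<\delta n)&\ge-\JJ_\eta(t),\label{eq:b}\\
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP^\pi(|X_n|\le\delta n)&\le-\lc.\label{eq:c}
\end{align}

These imply both LDPs. The weak LDP for $T_n/n$ follows from \eqref{eq:a} and \eqref{eq:b}. For $X_n/n$ near $x>0$, the upper bound is \eqref{eq:a} with $t=1/x$. The lower bound follows from \eqref{eq:b} and the inequality $|X_n-\lfloor xn\rfloor|\le|T_{\lfloor xn\rfloor}-n|$. Our assumptions are invariant under reflection, which covers $x<0$. At $x=0$ the upper bound is \eqref{eq:c}, and the lower bound follows from Theorem \ref{t:irr} and Fatou's lemma.

\subsection{Proof of Theorem \ref{t:ell}}

Let $W_{k,s}$ be the total weight of the paths of length $s$ from $(0,1)$ to $(k,1)$ that stay in the levels $0,\dots,k-1$ until their last step. It is a function of $\w_0,\dots,\w_{k-1}$. For $k,s\ge1$ with $E_\eta W_{k,s}>0$, put
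\[
c_{k,s}=\frac{\psi(k)-\log E_\eta W_{k,s}}{k},\qquad\text{and let}\qquad \LL(\la)=\sup_{k,s}\Big\{\frac{\la s}{k}-c_{k,s}\Big\}.
\]
Such pairs $(k,s)$ exist by Assumption \ref{a:ell}. For $\la<\lc$, Lemma \ref{l:window} gives $e^{\la s}W_{k,s}\le D^{d(k+1)}$. So $\LL$ is finite and convex, and hence continuous, on $(-\infty,\lc)$.

\medskip\noindent\emph{Upper bounds.}
Call level $a$ \emph{$L$-good} if each vertex of $V_a$ is joined to each vertex of $V_{a-1}\cup V_{a+1}$ by a path of length at most $d$ and weight at least $1/L$ that stays in level $a$ until its last step. This depends only on $\w_a$, and its probability tends to $1$ as $L\to\infty$. By Assumption \ref{a:dec},
\begin{equation}\label{eq:bad}
\eta(\text{no two consecutive levels among }1,\dots,N\text{ are $L$-good})\le\e_L^{\lfloor N/2\rfloor},
\end{equation}
where $\e_L\to0$ as $L\to\infty$.

Fix $\la<\lc$. If levels $a$ and $a+1$ are $L$-good, then any two vertices of $V_a$ are joined by a path of weight at least $L^{-2}$. Hence $Q^t(u,v)\le L^2e^{-\lc t}$ for $u,v\in V_a$, and $G_\la(V_a,V_a)$ is bounded in terms of $L$ and $\la$. So Lemma \ref{l:two} applies between two such levels, with a constant $D$ that does not depend on $L$. Using such levels in $(-2\delta n,-\delta n)$ and $(\delta n,2\delta n)$, and taking $L$ large in \eqref{eq:bad}, we obtain \eqref{eq:c}.

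For $\e\in(0,1/2)$, let $\mathcal E_n$ be the event that each of the four intervals $(-\e n,0)$, $(0,\e n)$, $(n-\e n,n)$, $(n,n+\e n)$ contains two consecutive $L$-good levels. Put
\[
\Psi_n=\sum_{k\ge(1-2\e)n}\ \sum_{0\le a\le n-k}\ \sum_{s\ge1}e^{\la s}\,W_{k,s}\circ\theta^a .
\]
We claim that for every irreducible environment in $\mathcal E_n$ with $\ell(V)\ge\lc$,
\begin{equation}\label{eq:Psi}
G_\la(V_0,V_n)\le B'e^{B\e n}\Psi_n ,
\end{equation}
where $B$ does not depend on $L$, $\e$ or $n$, and $B'$ does not depend on $n$.

Take good levels $a,a+1\in(0,\e n)$ and $b,b+1\in(n-\e n,n)$. Cut a path from $V_0$ to $V_n$ at its first visit to level $b$ and at its last earlier visit to level $a$. By Lemma \ref{l:two}, the two outer pieces contribute at most a constant times $D^{12d\e n}$. In the middle piece, replace the first step by a connecting path from $(a,1)$, and append a connecting path to $(b+1,1)$, both as in the definition of a good level. The result is counted in $W_{b+1-a,s}\circ\theta^a$ for some $s$. This map is at most $d$-to-one, and it reduces $\la$-weights by a factor of at most $L^2e^{2d|\la|}$. This proves \eqref{eq:Psi}.

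For $\la'\in(\la,\lc)$ we have $E_\eta W_{k,s}\le\exp\{-\la's+k\LL(\la')+\psi(k)\}$. Summing, and then letting $\la'\downarrow\la$, gives
\begin{equation}\label{eq:EPsi}
\limsup_{n\to\infty}\frac1n\log E_\eta\Psi_n\le\LL(\la)+2\e|\LL(\la)| .
\end{equation}
Now $\PP^\pi(X_m=n)\le\eta(\mathcal E_n^c)+B'e^{-\la m+B\e n}E_\eta\Psi_n$. Choose $\e$ small and then $L$ large. By \eqref{eq:bad} and \eqref{eq:EPsi}, we obtain \eqref{eq:a}.

\medskip\noindent\emph{Lower bound.}
We first find a single block that nearly realizes $\JJ_\eta(t)$.

\begin{lem}\label{l:block}
Let $\JJ_\eta(t)<\infty$ and $\e>0$. There are integers $k,s,j\ge1$ and a real $r\ge0$ such that
\begin{equation}\label{eq:block}
|s/k+r-t|<\e,\qquad c_{k,s}+r\lc<\JJ_\eta(t)+\e,
\end{equation}
and the following event has positive $\eta$-probability. Some path of positive weight counted in $W_{k,s}$ visits a vertex at which the loops of length $j$ within the levels $0,\dots,k-1$ have total weight at least $e^{-(\lc+\e)j}$.
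\end{lem}

\begin{proof}
By \eqref{eq:JJ} and convex duality, the epigraph of $\JJ_\eta$ is the closed convex hull of the points $(s/k+r,c)$ with $r\ge0$ and $c\ge c_{k,s}+r\lc$. So \eqref{eq:block} holds for some $r$ if $(s/k,c_{k,s})$ is replaced by a suitable finite convex combination $\sum_i\rho_i(s_i/k_i,c_{k_i,s_i})$ with rational weights.

By the definition of $\lc$ and Assumption \ref{a:ell}, the event in the statement has positive probability for some $(k_0,s_0,j)$. Let $N$ be a large integer such that all $N\rho_i/k_i$ are integers. Concatenate one block $(k_0,s_0)$ with $N\rho_i/k_i$ blocks $(k_i,s_i)$ for each $i$, and let $(k,s)$ be the total width and length. Then $k=N+k_0$, and $W_{k,s}$ is at least the product of the shifted block weights. Assumption \ref{a:dec} shows that the required event still has positive probability, and that
\[
-\log E_\eta W_{k,s}\le N\sum_i\rho_ic_{k_i,s_i}+O(1).
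\]
Since $\psi(k)=o(k)$, \eqref{eq:block} holds for large $N$.
\end{proof}

Take $k,s,j,r$ from the lemma. Let the walk move to $(1,1)$ and then cross $\lceil n/k\rceil$ consecutive blocks of width $k$, each in $s$ steps. In the first block, require the event of the lemma and insert $\lfloor rn/j\rfloor$ loops. Then $T_n=(s/k+r)n+O(1)$. By Assumption \ref{a:dec}, the averaged probability of this is at least
\[
\exp\{-nc_{k,s}-(\lc+\e)rn-O(1)\}.
\]
Since $r\le t+\e$, letting $\e\to0$ proves \eqref{eq:b}.

\medskip\noindent\emph{Identification of the rate function.}
Let $F(t)$ be the right side of \eqref{eq:var1}, and let $\alpha$ be ergodic with $h(\alpha|\eta)<\infty$. Its finite-dimensional laws are absolutely continuous with respect to those of $\eta$. So $\alpha$ satisfies Assumption \ref{a:ell}, $J_\alpha$ is defined, and $\lc(\alpha)\ge\lc(\eta)$.

Let $\la<\lc(\eta)$ and take $L$ large. By the ergodic theorem, $\alpha$-a.s.\ the event $\mathcal E_n$ occurs for all large $n$. Theorem \ref{t:irr} and \eqref{eq:Psi} then show that for any $y<\Lambda_\alpha(\la)-B\e$, the events $A_n=\{\Psi_n\ge e^{yn}\}$ satisfy $\alpha(A_n)\to1$. They depend only on the levels $0,\dots,n-1$, so the entropy inequality gives
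\[
\alpha(A_n)\log\frac1{\eta(A_n)}\le H_n(\alpha|\eta)+\log2 .
\]
Hence $\liminf\frac1n\log E_\eta\Psi_n\ge y-h(\alpha|\eta)$. Compare this with \eqref{eq:EPsi} and let $\e\to0$. We get $\Lambda_\alpha(\la)-h(\alpha|\eta)\le\LL(\la)$, and therefore $\JJ_\eta\le F$. In particular \eqref{eq:var1} holds for $t<t_*$.

Now let $t_*<t'<t$ and $0<\e<t-t'$. By \eqref{eq:JJ}, $\JJ_\eta$ is finite and continuous on $(t_*,\infty)$. Apply Lemma \ref{l:block} at $t'$, and let $\nu$ be the law of $(\w_0,\dots,\w_{k-1})$ under $\eta$, tilted by $W_{k,s}/E_\eta W_{k,s}$. The relative entropy of $\nu$ with respect to the untilted law is
\[
E_\nu\log W_{k,s}-\log E_\eta W_{k,s},
\]
and both terms are finite.

Following the usual construction of ergodic approximations (see \cite{F}), let $\alpha$ be the law obtained by concatenating independent blocks of law $\nu$ and applying a uniform random shift in $\{0,\dots,k-1\}$. It is stationary and ergodic. Assumption \ref{a:dec} and the convexity of relative entropy give
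\[
h(\alpha|\eta)\le c_{k,s}+k^{-1}E_\nu\log W_{k,s}.
\]
Let the walk cross each block in $s$ steps. The law of large numbers and Theorem \ref{t:irr} give $J_\alpha(s/k)\le-k^{-1}E_\nu\log W_{k,s}$. The event in Lemma \ref{l:block} has positive $\nu$-probability, so $\lc(\alpha)\le\lc+\e$. Note that $r\le t-s/k\le r+2(t-t')$. By \eqref{eq:slope} for $\alpha$,
\[
F(t)\le c_{k,s}+(t-s/k)(\lc+\e)\le\JJ_\eta(t')+\e+\e t+2(t-t')\lc .
\]
Letting $t'\uparrow t$ proves \eqref{eq:var1}. The statement about $\JJ_\eta(t_*)$ holds because $\JJ_\eta$ is convex and lower semicontinuous. \qed

\subsection{Proof of Theorem \ref{t:uni}}

The relations $u\toL v$ and $Q^t(u,u)\le e^{-\lc t}$ are closed conditions on $\w$. So the connections in Assumption \ref{a:uni} and the bound $\ell(V)\ge\lc$ hold on all of $\Omega_\eta$, where we work from now on. Closing a path to a loop gives
\begin{equation}\label{eq:Qt}
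Q^t(u,v)\le L^{|\bar u-\bar v|+1}e^{-\lc t}.
\end{equation}
The measures $L_n$ are carried by $\Omega_\eta$, and their total variation distance from their shifts is $O(1/n)$. Hence $h=\infty$ outside $\mathcal M_\eta$. The ergodic theorem gives $h(\eta)=0$.

\medskip\noindent\emph{The functions $\Lambda_\alpha$.}
For $\la<\lc$ let $g_n(\la,\w)=\log G_\la((0,1),(n,1))$. This is convex in $\la$, and by \eqref{eq:Qt} it is jointly continuous. Changing the height of $u$ or of $v$ changes $G_\la(u,v)$ by a factor of at most $Le^{|\la|L}$. If the level of $z$ lies between those of $u$ and $v$, then
\[
\frac{G_\la(u,z)G_\la(z,v)}{G_\la(z,z)}\le G_\la(u,v)\le G_\la(u,V_{\bar z})\,G_\la(V_{\bar z},v).
\]
Therefore
\begin{equation}\label{eq:add}
|g_{n+m}-g_n-g_m\circ\theta^n|\le B,
\end{equation}
where $B$ is uniform in $\w$ and in $\la$ on compact sets. By the strong Markov property at $T_n$, $g_n$ differs by a bounded amount from $\log E^{(0,1)}_\w[e^{\la T_n};T_n<\infty]$.

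Split $[0,n]$ into blocks of width $k$ and average over the $k$ offsets. By \eqref{eq:add},
\begin{equation}\label{eq:emp}
\Big|\frac{g_n}n-\frac1k\int g_k\,dL_n\Big|\le\frac Bk+O(1/n),
\end{equation}
with the same uniformity. Integrating against $\alpha\in\mathcal M_\eta$ shows that $\Lambda_\alpha(\la)$ exists and lies within $B/k$ of $E_\alpha g_k/k$. So $\Lambda_\alpha(\la)$ is convex in $\la$, and affine and continuous in $\alpha$.

Put $\LL(\la)=\max_{\alpha\in\mathcal M_\eta}\{\Lambda_\alpha(\la)-h(\alpha)\}$. The function $\arctan(\la t-\Lambda_\alpha(\la)+h(\alpha))$ is continuous and quasi-concave in $\la$. It is lower semicontinuous and quasi-convex in $\alpha$ on the compact convex set $\mathcal M_\eta$. Sion's minimax theorem \cite{S} therefore shows that \eqref{eq:JJ} equals \eqref{eq:var2}.

\medskip\noindent\emph{Upper bounds.}
Varadhan's lemma and \eqref{eq:emp} give $\limsup\frac1n\log E_\eta e^{g_n}\le\LL(\la)$. Since $\PP^\pi(X_m=n)$ is at most a constant times $e^{-\la m}E_\eta e^{g_n}$, this proves \eqref{eq:a}. The bound \eqref{eq:c} is immediate from \eqref{eq:Qt}.

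\medskip\noindent\emph{Lower bound.}
Write $j(\alpha,t)=\sup_{\la<\lc}\{\la t-\Lambda_\alpha(\la)\}$. This function is jointly convex. We must show that the left side of \eqref{eq:b} is at least $-j(\alpha,t)-h(\alpha)$ whenever this is finite.

Assumption \ref{a:uni} gives $\Lambda_\eta(\la)\ge L\min(\la,0)-\log L$, so $j(\eta,L)<\infty$. Replace $(\alpha,t)$ by $(1-\rho)(\alpha,t)+\rho(\eta,L)$ and let $\rho\downarrow0$ at the end. Since $j$ and $h$ are convex, this allows us to assume that $\alpha\ge\rho\eta$ for some $\rho>0$. Write $j=j(\alpha,t)$. As $\Lambda_\alpha(\la)\le\la$ for $\la<0$, we have $t\ge1$ and $j\ge0$.

Fix $\e,\delta\in(0,1)$. Let $A=2(j+2\e)/\delta$ and $\mathcal K=[-A,\lc-\e]$. For a block width $k$, put $u_i=(ik,1)$ and
\[
m_i(\la)=\max_se^{\la s}Q^s(u_i,u_{i+1}),\qquad f(\la)=\sum_{0\le i<\lceil n/k\rceil}\log m_i(\la).
\]
Clearly $m_i(\la)\ge(1-e^{-\e/t})G_{\la-\e/t}(u_i,u_{i+1})$. By \eqref{eq:add} and \eqref{eq:emp}, we can choose $k$ and an open neighborhood $\mathcal U$ of $\alpha$ such that, whenever $n$ is large and $L_n\in\mathcal U$,
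\begin{equation}\label{eq:f}
f(\la)\ge n\big(\Lambda_\alpha(\la-\e/t)-\e\big)\ge n(\la t-j-2\e)\quad\text{for all }\la\in\mathcal K .
\end{equation}

For some $l\ge1$, the open set
\[
O=\{\w:Q^l(u,u)>e^{-(\lc+\e)l}\text{ for some }u\in V_0\}
\]
has $\eta(O)>0$, and hence $\alpha(O)>0$. Shrink $\mathcal U$ so that its members give $O$ mass greater than $\alpha(O)/2$. If $L_n\in\mathcal U$, there is then a vertex $u_*$ with $Q^l(u_*,u_*)>e^{-(\lc+\e)l}$ whose level lies between $0$ and $(1-\alpha(O)/2)n$.

Fix $\w$ with $L_n\in\mathcal U$. By \eqref{eq:Qt} and Assumption \ref{a:uni}, for $\la$ in a neighborhood of $\mathcal K$ all maximizers in the definition of $m_i(\la)$ are at most a constant $M$. So $f$ is convex and piecewise linear there. Its left and right derivatives are the sums of the smallest and of the largest maximizers, respectively.

Let $\la$ maximize $\la tn-f(\la)$ over $\mathcal K$. Switching from smallest to largest maximizers one block at a time, we find maximizers $s_i$ whose sum $s$ satisfies one of
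\[
\text{(i) }|s-tn|\le M,\qquad\text{(ii) }\la=-A,\ s>tn,\qquad\text{(iii) }\la=\lc-\e,\ s<tn .
\]
Let the walk go to $u_0$, at bounded cost, and then from $u_i$ to $u_{i+1}$ in $s_i$ steps for each $i$. By \eqref{eq:f}, these crossings have probability
\begin{equation}\label{eq:p}
e^{f(\la)-\la s}\ge\exp\{-n(j+2\e)+\la(tn-s)\}.
\end{equation}
In case (ii) the last term in the exponent is positive. Since the left side is at most $1$, we also get $s-tn\le\delta n/2$. In case (iii), insert a detour of bounded length and cost from the nearest $u_i$ to $u_*$ and back, with $\lfloor(tn-s)/l\rfloor$ loops of length $l$ at $u_*$. This multiplies \eqref{eq:p} by at least $\exp\{-(\lc+\e)(tn-s)-O(1)\}$.

In every case the total time is within $\delta n/2+O(1)$ of $tn$. Each crossing lasts at most $M$ steps, so $T_n$ is within $O(1)$ of the total time. Thus, uniformly on $\{L_n\in\mathcal U\}$,
\[
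P_\w^\pi(|T_n-tn|<\delta n)\ge\exp\{-n(j+2\e+2\e t)-O(1)\}.
\]
By Assumption \ref{a:ldp}, $\eta(L_n\in\mathcal U)\ge e^{-nh(\alpha)-o(n)}$. Letting $\e\to0$ proves \eqref{eq:b}. \qed

\section{Counterexamples}\label{s:ex}

We now prove the three parts of Theorem \ref{t:ex}. In each example the walk starts at $(0,1)$.

\subsection{A non-convex averaged rate function}

Let $d=2$ and $\rho=2^{-18}$. Declare the levels independently \emph{long} or \emph{short}, with probability $1/2$ each. Give each vertex a successor and a predecessor as follows:
\[
\begin{array}{l|cc}
\text{vertex}&\text{successor}&\text{predecessor}\\\hline
(k,1)\text{ or }(k,2),\ k\text{ short}&(k+1,1)&(k-1,2)\\
(k,1),\ k\text{ long}&(k,2)&(k-1,2)\\
(k,2),\ k\text{ long}&(k+1,1)&(k,1)
\end{array}
\]
Let $Q_0$ move to the successor with probability $1-\rho$ and to the predecessor with probability $\rho$. Let $Q_1$ move to a uniformly chosen vertex in the same or an adjacent level. The matrix $Q=(1-\rho^2)Q_0+\rho^2Q_1$ defines an i.i.d.\ environment that satisfies \eqref{eq:UE}.

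Label the vertices by consecutive integers $s(u)$ from left to right. A long level receives two labels, the smaller at height $1$, and the two vertices of a short level share one label. A move to the successor raises the label by $1$, and a move to the predecessor lowers it by $1$. A move of $Q_1$ changes it by at most $3$. For $f(u)=\rho^{s(u)/2}$ we therefore have
\[
Qf\le(2\rho^{1/2}+\rho^2\rho^{-3/2})f=3\rho^{1/2}f .
\]
Hence $Q^t(u,u)\le(3\rho^{1/2})^t$, and by \eqref{eq:II},
\[
\II_\eta(0)=\lc\ge9\log2-\log3>7\log2 .
\]

If the walk meets only short levels and always moves to the predecessor, it has velocity $-1$. If it meets only long levels and always moves to the successor, it has velocity $1/2$. So
\[
\II_\eta(-1)\le\log2-\log\big(\rho(1-\rho^2)\big),\qquad \II_\eta(\tfrac12)\le\tfrac12\log2-\log\big((1-\rho)(1-\rho^2)\big).
\]
It follows that
\[
\tfrac13\II_\eta(-1)+\tfrac23\II_\eta(\tfrac12)\le\tfrac{20}3\log2-\log\big((1-\rho)(1-\rho^2)\big)<7\log2<\II_\eta(0).
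\]
Since $\frac13(-1)+\frac23\cdot\frac12=0$, the function $\II_\eta$ is not convex.

\subsection{Hitting times with no LDP}

Let $d=4$. From $(k,1)$ the walk moves to $(k+1,2)$. From $(k,2)$ it moves to $(k+1,1)$ or $(k,3)$, and from $(k,3)$ it moves to $(k,3)$ or $(k+1,4)$, with probability $1/2$ each. The vertices of height $4$ are absorbing.

The walk visits heights $2$ and $3$ only at odd levels, and heights $1$ and $4$ only at even levels. For odd $n$ we thus have $T_n\in\{n,\infty\}$, so the lower bound of a weak LDP would force the rate function to be infinite on $(1,3)$. For even $n$ the walk can wait at $(n-1,3)$, and $P_\w^{(0,1)}(T_n=2n)\ge2^{-2n}$. This contradicts the upper bound for the compact set $\{2\}$.

\subsection{Different rates at the origin}

Let $d=6$. For every $k$ draw arrows from $(k,4)$ to $(k+1,1)$, from $(k+1,2)$ to $(k,5)$, and from $(k,6)$ to $(k+1,3)$. Declare the levels independently \emph{straight} or \emph{turning}, with probability $1/2$ each. Within a straight level draw the arrows $1\mapsto4$, $5\mapsto2$, $3\mapsto6$. Within a turning level draw $1\mapsto2$, $3\mapsto4$, $5\mapsto6$.

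Each vertex has one outgoing and one incoming arrow, both determined by the type of its own level. Let the walk follow the outgoing arrow with probability $0.9$, and go back along the incoming arrow with probability $0.1$. This is an i.i.d.\ environment.

If $a<b$ are consecutive turning levels, the arrows lead from $(a,4)$ right to $(b,1)$, then left to $(a,5)$, and then right to $(b,4)$. So they form a single doubly infinite line through all vertices. The walk is an irreducible biased walk on this line, and
\[
\lc=-\log\big(2\sqrt{0.9\cdot0.1}\big)=-\log0.6>0.5 .
\]
With probability $2^{-m-1}$, the levels $0,\dots,m-1$ are straight and level $m$ is turning. Following the arrows for $4m+1$ steps then brings the walk back to level $0$. The averaged rate function, which exists by Theorem \ref{t:av}, is therefore at most $\frac14\log2-\log0.9<0.3$ at the origin. \qed

\appendix

\section{RWRE with bounded step sizes}

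Consider an RWRE on $\Z$ whose jumps have size at most $d$, in a stationary ergodic environment. Grouping $d$ consecutive sites into a level turns it into a walk on the strip, and its position differs from $dX_n$ by at most $d$. The law of the new environment is a mixture of at most $d$ ergodic laws, and Theorem \ref{t:q} applies to each of them. Hence the position of every such walk, divided by $n$, satisfies a quenched LDP. The set of allowed jumps may vary from site to site, and no condition such as the logarithmic moment bound of \cite{Y} is needed.

\end{document}
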